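\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp spectral quantization for ancient asymptotically cylindrical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

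\begin{abstract}
We consider ancient mean curvature flows in $\R^{n+1}$ with a multiplicity one cylinder as tangent flow at $-\infty$. The spectral quantization theorem of Du--Zhu determines their profile function on bounded sets up to $o(|\tau|^{-1})$, and Bamler--Lai reached every polynomial order on balls of radius $O(\sqrt{\log|\tau|})$. We prove that a recursively defined series, which depends on one symmetric matrix, determines the profile function on bounded sets up to $O(e^{-(1/2-\delta)|\tau|})$. The exponent $1/2$ is optimal, and the error stays exponentially small on the optimal range $|y|^2\le(2-\delta)|\tau|$. We also expand the flow to all orders through the tip region. As an application, we find the $\log\log|t|$ term and the constant term in the squared axes of an ancient oval, and show that the constant term determines the oval.
\end{abstract}
\maketitle
\tableofcontents

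\section{Introduction}
Under mean curvature flow a hypersurface $M_t\subset\R^{n+1}$ moves with normal velocity equal to its mean curvature vector. Singularities are studied by magnification, and the resulting limits are ancient solutions. Near a cylindrical singularity the relevant ancient solutions are those that resemble a shrinking cylinder as $t\to-\infty$. Their classification rests on asymptotic formulas for the deviation from this cylinder.

For symmetric ancient ovals such formulas were derived formally by Angenent \cite{Ang}. Angenent--Daskalopoulos--Sesum \cite{ADS} proved the leading terms in the parabolic, intermediate and tip regions. Du--Haslhofer \cite{DH} found that the leading coefficient is quantized for noncollapsed flows in $\R^4$, and Du--Zhu \cite{DZ} proved this in all dimensions without convexity. Bamler--Lai \cite{BL1,BL2} then classified all ancient asymptotically cylindrical flows; see \cite{CDZ,CH} for other proofs of parts of the classification. They expand the flow to every polynomial order in $\tau=-\log|t|$ on balls of radius $O(\sqrt{\log|\tau|})$, in terms of a matrix invariant $\mathsf Q$. They also show that two flows with the same invariant differ by $O(e^{\tau/2})$.

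Thus two exact solutions can be compared to exponential order, but a single solution has been computed only to polynomial order. The same limitation for the semilinear heat equation is discussed in \cite{NZ}. Moreover, the renormalized flow bends on the much larger scale $\sqrt{|\tau|}$, and there, to our knowledge, only the leading term has been proved. In this paper we remove both restrictions.

\subsection{Main results}
We use the class of flows from \cite{DZ,BL1}.

\begin{definition}
An ancient unit-regular integral Brakke flow $\mathcal M=\{M_t\}$ in $\R^{n+1}$ is \emph{asymptotically cylindrical} if its tangent flow at $-\infty$ is $\R^k\times S^m(\sqrt{2m|t|})$ with multiplicity one, where $m=n-k$ and $1\le k\le n-1$.
\end{definition}

The renormalized flow $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ is then the graph of a function $u$ over an exhaustion of $\R^k\times S^m(\sqrt{2m})$. By the spectral quantization theorem \cite[Thm 1.2]{DZ}, there are an integer $0\le r\le k$, the rank of the cylindrical matrix $Q$, and orthonormal coordinates $(y,y',z)\in\R^r\times\R^{k-r}\times\R^{m+1}$ such that, smoothly on bounded sets,
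\begin{equation}\label{DZ}
u=-\frac{\sqrt{2m}}{4}\,\frac{|y|^2-2r}{|\tau|}+o(|\tau|^{-1}).
\end{equation}
If $r=0$, the flow is a cylinder or a bowl times a Euclidean factor, and $u=O(e^{\tau/2})$ by \cite{BL1}. We therefore assume $r\ge1$ throughout.

It is best to work with $W=(1+u/\sqrt{2m})^2$. If $W$ depends only on $y$ and $\tau$, the renormalized flow equation is
\begin{equation}\label{PDE}
W_\tau=\Delta W-\tfrac12y\cdot DW+W-1-\cN[W],\quad
\cN[W]=\frac{|DW|^2+mD^2W(DW,DW)}{2W+m|DW|^2}.
\end{equation}
We replace $|\tau|$ by a corrected time $T=T(\tau)$, the large solution of
\begin{equation}\label{clock}
T-c\log(T+c)=|\tau|,\qquad c=r+4-m.
\end{equation}
So $T=|\tau|+c\log|\tau|+O(|\tau|^{-1}\log|\tau|)$. This correction removes all logarithms away from the tip. By Proposition \ref{formal} below, for every symmetric $r\times r$ matrix $S$ equation \eqref{PDE} has exactly one formal solution $\sum_{J\ge0}P_J(y)T^{-J}$ in which $P_J$ is an even polynomial of degree at most $2J$ and
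\begin{equation}\label{P012}
P_0=1,\qquad P_1=r-\tfrac12|y|^2,\qquad P_2=\tfrac12y^\top Sy-\tr S+r.
\end{equation}
The $P_J$ are computed by a triangular recursion.

\begin{theorem}[sharp spectral quantization theorem]\label{thmA}
For every ancient asymptotically cylindrical flow with $r\ge1$ there is a unique symmetric $r\times r$ matrix $S$ with the following property. For all $\gamma<\frac14$, $\delta>0$ and $\ell\ge0$ there is $C<\infty$ such that for $\tau\ll0$
\begin{equation}\label{main}
\bigg|\nabla^\ell\bigg(\Big(1+\frac u{\sqrt{2m}}\Big)^2-\sum_{0\le J\le T/2}\frac{P_J(y)}{T^J}\bigg)\bigg|\le Ce^{-\gamma(2T-|y|^2)}
\end{equation}
on $\{|y|^2\le(2-\delta)T,\ |y'|\le T\}$. The statement is false for every $\gamma>\frac14$.
\end{theorem}

The terms $J\le1$ give back \eqref{DZ}. Theorem \ref{thmA} improves on \cite[Thm 1.2]{DZ} and on the expansions of \cite{BL1} in three respects.
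(1) On bounded sets the error is $O(e^{-(1/2-\delta)|\tau|})$ for all $\delta>0$, and the exponent $1/2$ cannot be raised.
(2) The range of $y$ is optimal, since the flow closes up at $|y|^2=(2+o(1))T$.
(3) It contains a complete expansion in the intermediate region. Namely, with $\xi=y/\sqrt{2T}$, for every $N$ and uniformly on compact subsets of $\{|\xi|<1\}$,
\begin{equation}\label{intermediate}
W=\sum_{j<N}\frac{W_j(\xi)}{T^j}+O(T^{-N}),
\end{equation}
where the $W_j$ are real analytic and
\begin{equation}\label{W01}
W_0=1-|\xi|^2,\qquad W_1=r+\xi^\top S\xi+|\xi|^2\log(1-|\xi|^2).
\end{equation}

The estimate \eqref{main} degenerates at the tip, and our second theorem covers this region. Put $w=|z|^2/2m$ and $\vartheta=y/|y|$. We describe the cross-section $\Sigma_\tau=\bar M_\tau\cap\{y'=0\}$, after a translation that makes it rotationally symmetric in $z$. This loses nothing, because the parallel slices are rescaled cross-sections at other times (Lemma \ref{sections}). Define $\beta:[0,\infty)\to\R$ by requiring that the graph of $2^{-1/2}(w-\beta(w))$ over $z\in\R^{m+1}$ is the round bowl soliton of speed $1/\sqrt2$, and that $\beta(s)-\log s\to0$ as $s\to\infty$.

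\begin{theorem}[global asymptotics]\label{thmB}
Let $\mathcal M$ and $S$ be as in Theorem \ref{thmA}.
\begin{itemize}
\item Uniformly on all of $\Sigma_\tau$,
\begin{equation}\label{global}
w+|\xi|^2=1+\frac{r+\xi^\top S\xi+|\xi|^2\big(\beta(Tw)-\log T\big)}{T}+O\Big(\frac{\log^2T}{T^2}\Big).
\end{equation}
\item Put $\rho=w+1/T$ and $\sigma=1/(1+Tw)$. There are smooth functions $Y_{jab}$ on $S^{r-1}\times[0,\frac78]\times[0,1]$, depending only on $m,r,S$, such that for every $N$, uniformly on $\Sigma_\tau\cap\{w\le\frac34\}$,
\begin{equation}\label{allorders}
|\xi|^2=1-w+\sum_{j=1}^N\sum_{a+b\le j}\frac{\log^aT\,\log^b\rho}{T^j}\,Y_{jab}(\vartheta,\rho,\sigma)+O\Big(\frac{\log^{N+1}T}{T^{N+1}}\Big).
\end{equation}
\end{itemize}
\end{theorem}

Together, \eqref{intermediate} and \eqref{allorders} describe the whole cross-section to all orders. This applies to ancient ovals, and also to the level sets of the flying wing translators. The leading terms for ovals are those of \cite{ADS} and \cite[Thm 1.8]{DZ}. For symmetric ovals we claim no priority over \cite{Ang} for formal computations. Setting $w=0$ gives the following.

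\begin{corollary}[axes of ancient ovals and translators]\label{corC}
Let $d(\vartheta,t)>0$ be the number with $(d\,\vartheta,0,0)\in M_t$. Then, uniformly in $\vartheta\in S^{r-1}$ as $t\to-\infty$,
\begin{multline}\label{axes}
\frac{d(\vartheta,t)^2}{2|t|}=\log|t|+(r+3-m)\log\log|t|+r+\beta(0)+\vartheta^\top S\vartheta\\
+O\Big(\frac{(\log\log|t|)^2}{\log|t|}\Big).
\end{multline}
Two ancient ovals with the same tangent flow at $-\infty$ agree up to a space-time translation if and only if their functions $d^2$ differ by $o(|t|)$.
\end{corollary}

Our proofs take \eqref{DZ} and the classification in \cite{BL1,BL2} as input, and do not reprove them. We do not decide the endpoint $\gamma=\frac14$, nor whether the series $\sum P_JT^{-J}$ diverges.

\subsection{Organization of the paper}
In Section \ref{sec2} we show that the cross-sections solve the renormalized flow up to an exponentially small error, and we prove rough global asymptotics. Treating level sets of translators as approximate flows is an idea of Choi--Haslhofer--Hershkovits \cite{CHH}. The rough asymptotics follow the scheme of \cite{ADS}, with an explicit inner barrier.

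In Section \ref{sec3} we construct the formal solution and prove
\[
|P_J(y)|\le C_\delta(2+\delta)^JJ!\,e^{|y|^2/4}\qquad(\delta>0).
\]
Truncating a Gevrey series at its least term is a classical way to obtain exponential accuracy, see e.g.\ \cite{RS}. The main point here is the constant $2$, which yields the optimal exponent. We get it from a weighted Banach algebra adapted to the Ornstein--Uhlenbeck operator.

In Section \ref{sec4} we prove Theorem \ref{thmA}. The maximum principle controls the difference between the flow and the truncated series by its values on a fixed ball. A spectral argument in the spirit of \cite{MZ,BL1} then determines $S$ and improves the decay, first to all polynomial orders and then to exponential order.

In Section \ref{sec5} we prove Theorem \ref{thmB} and Corollary \ref{corC}. We remove errors alternately at the scales $w\sim1$ and $w\sim1/T$, as is usual for expansions on manifolds with corners \cite{Mel}, and conclude with barriers. The appendix contains two lemmas on the bowl soliton.

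\section{Fine cylindrical analysis}\label{sec2}

\subsection{Basic setup}
We write $\eps=1/T$. By \eqref{clock},
\begin{equation}
\dot T=-(1+c\eps),\qquad\dot\eps=\eps^2(1+c\eps).
\end{equation}
The operators $D$ and $\Delta$ act in $y$, and $\cL=\Delta-\frac12y\cdot D+1$. All estimates are for $\tau\ll0$, with constants that may depend on the flow. We use the classification in the following form.

\begin{theorem}[Bamler--Lai]\label{BL}
An ancient asymptotically cylindrical flow with $r\ge1$ is smooth before its extinction time, convex and noncollapsed. After a translation it is invariant under $\mathrm O(m+1)$ acting on $z$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $M_t$ is invariant under all translations in $y'$.
\item[(b)] $M_t=M_0+t\bv$ for some $\bv\ne0$ in the $y'$-space, and $M_t$ is invariant under the translations in $y'$ orthogonal to $\bv$.
\end{itemize}
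\end{theorem}

This is \cite[Thms 1.2--1.4 and 1.6]{BL2}, where it is stated in terms of the null space of $\mathsf Q$. That this null space is the $y'$-space follows from \cite[Prop 7.1 and Thm 1.6]{BL1}; see also \cite[Rem 1.4]{CDZ}.

We make this translation. The convex body bounded by $\Sigma_\tau\subset\R^r\times\R^{m+1}$ is $\{w\le W(y,\tau)\}$, where $\sqrt W$ is concave. By \eqref{DZ}, locally uniformly,
\begin{equation}\label{start}
W=1+\eps\big(r-\tfrac12|y|^2\big)+o(\eps).
\end{equation}

\begin{lemma}[cross-sections]\label{sections}
For $\tau\ll0$ the hypersurface $\Sigma_\tau$ is smooth, compact and convex, and lies in $\{|y|\le CT\}$. Its outward normal velocity is
\begin{equation}\label{speed}
\tfrac12x\cdot\nu-(1+\theta)H,\qquad\text{where }0\le\theta\le CT^2e^\tau,
\end{equation}
and $H$ is its mean curvature. For $|a|\le2T$ the slice $\bar M_\tau\cap\{y'=a\}$ equals $e^{(\tau-\tau')/2}\Sigma_{\tau'}$ with $\tau'=\tau+O(|a|e^{\tau/2})$.
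\end{lemma}

\begin{proof}
The subspace $\{y'=0\}$ meets the interior of the convex body bounded by $\bar M_\tau$, so $\Sigma_\tau$ is smooth and convex. By \eqref{start}, $\sqrt W$ drops by at least $\eps/5$ between $y=0$ and $|y|=1$. Concavity then gives $|y|\le CT$.

In case (a) we have $\theta=0$ and $\tau'=\tau$. In case (b) the last assertion holds with
\begin{equation}\label{tauprime}
e^{-\tau'}=e^{-\tau}\big(1+e^{\tau/2}\langle a,\bv\rangle/|\bv|^2\big).
\end{equation}
Let $H_M=-\langle\bv,\nu_M\rangle$ and $A$ be the mean curvature and second fundamental form of $M_t$. Fix $x_0\in M_0$. For $x\in M_t\cap\{y'=0\}$ convexity gives $\langle x-t\bv-x_0,\nu_M\rangle\ge0$. Hence
\[
H_M\le(|x|+|x_0|)/|t|\le CTe^{\tau/2}.
\]
On a translator, $\partial_tH_M=-\langle\bv^\top,\nabla H_M\rangle=A(\bv^\top,\bv^\top)$. Noncollapsed ancient flows satisfy $|\nabla^\ell A|\le C_\ell H_M^{\ell+1}$ by \cite[Thm 1.8]{HK}, so $|\partial_tH_M|\le CH_M^3$. Therefore $\kappa=A(\bv^\top,\bv^\top)/|\bv^\top|^2$ lies in $[0,CH_M^3]$. The unrescaled cross-section moves inwards with speed $H_M|\bv|/|\bv^\top|$, and its mean curvature is $(H_M-\kappa)|\bv|/|\bv^\top|$. So $0\le\theta\le CH_M^2$.
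\end{proof}

Suppose a region $\{G(y,w,\tau)\le0\}$ has smooth boundary, with outward velocity $v$ and mean curvature $H$. Let $\nabla G$ be the Euclidean gradient in $(y,z)$. Inserting $w=|z|^2/2m$ into $H=\operatorname{div}(\nabla G/|\nabla G|)$ gives
\begin{multline}\label{levelset}
|\nabla G|\big(\tfrac12x\cdot\nu-H-v\big)=G_\tau+\tfrac12y\cdot DG+(w-1)G_w-\Delta G\\
-\frac{|DG|^2(G_w+2wG_{ww})-mD^2G(DG,DG)-4wG_w\,DG_w\cdot DG}{m|DG|^2+2wG_w^2}.
\end{multline}
For $G=w-W$ we have $|\nabla G|H=\cH[W]:=1-\Delta W+\cN[W]$, and \eqref{speed} becomes
\begin{equation}\label{Weq}
W_\tau+\tfrac12y\cdot DW-W=-(1+\theta)\cH[W].
\end{equation}
The $m$ rotational curvatures contribute exactly $1$ to $\cH[W]$. Hence $\cH[W]\ge1$ by convexity. We denote the error in \eqref{PDE} by
\[
\cE[W]=W_\tau-\cL W+1+\cN[W].
\]

\subsection{Barrier construction and graphical radius}

\begin{proposition}[rough asymptotics]\label{rough}
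We have $\sup_{\Sigma_\tau}\big|w+|\xi|^2-1\big|\to0$ as $\tau\to-\infty$.
\end{proposition}

\begin{proof}
On bounded sets of $y$ this follows from \eqref{start}.

\emph{Upper bound.} Fix a large $R$, and let $y$ be an interior point of the domain of $W(\cdot,\tau)$ with $|y|\ge R$. Since the unrescaled cross-sections shrink, the curve $e^{(\tau'-\tau)/2}y$ stays in the domain for $\tau'\le\tau$. Along it, \eqref{Weq} gives $\frac d{d\tau'}(1-W)\ge1-W$. Going backwards, the curve reaches radius $R$ in time $O(\log T)$. So \eqref{start} yields
\[
1-W(y,\tau)\ge\frac{|y|^2}{R^2}\cdot\frac{R^2-2r-o(1)}{2T}.
\]
As $R$ is arbitrary, $w+|\xi|^2\le1+o(1)$.

\emph{Lower bound.} Let $q_K\in(0,1)$ solve $1-q=q^K$. As $K\to\infty$ we have $q_K\to1$ and $(K-1)q_K^K\to\infty$. Fix $K$ with $(K-1)q_K^K>2$, and fix $\delta\in(0,1)$. Given $\tau_0\ll0$, put $\eps_0=\eps(\tau_0)$ and consider the stationary function
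\[
\underline W=1-q-q^K+C_0\eps_0,\qquad q=\tfrac12(1+\delta)\eps_0|y|^2.
\]
On $\{\underline W\ge0\}$ and for $\tau\le\tau_0$ we have
\begin{align*}
\underline W-\tfrac12y\cdot D\underline W&=1+(K-1)q^K+C_0\eps_0,\\
(1+\theta)\cH[\underline W]&\le1+C\eps_0+\min\{1,C\eps_0/\underline W\},
\end{align*}
where $C$ depends on $K$ but not on $C_0$. Where $(K-1)q^K<2$, the function $\underline W$ has a positive lower bound depending only on $K$. So we can choose $C_0=C_0(K)$ such that the first line is strictly larger than the second everywhere.

Choose $R$ with $\delta R^2>2C_0$. By \eqref{start}, on $|y|=R$ we have $\underline W<1-\eps_0R^2/2\le W$ for all $\tau\le\tau_0$. For very negative $\tau$ the compact set $\{|y|\ge R,\ w\le\underline W\}$ lies strictly inside $\Sigma_\tau$. Suppose it touches $\Sigma_\tau$ for a first time $\tau\le\tau_0$. The contact point has $|y|>R$. There $\Sigma_\tau$ has nonpositive outward velocity, and its mean curvature is at most that of the barrier. This contradicts \eqref{speed} and the strict inequality above.

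Hence $W(\cdot,\tau_0)\ge1-q-(1-q_K)$ wherever $|y|\ge R$ and $q\le q_K$. Letting $K\to\infty$ and $\delta\to0$ gives $w+|\xi|^2\ge1-o(1)$.
\end{proof}

\begin{corollary}[graphical radius]\label{radius}
Let $\xi_0<1$. On $\{|\xi|\le\xi_0\}$ the function $W$ is bounded between positive constants, and all its derivatives with respect to $D$ and $\partial_\tau+\frac12y\cdot D$ are bounded. Moreover, $\cE[W]$ and all such derivatives of it are $O(e^{\tau/2})$. The profile function of $\bar M_\tau$ has bounded derivatives of all orders on $\{|\xi|\le\xi_0,\ |y'|\le T\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{rough}, Lemma \ref{sections} and convexity, near each of these points $M_t$ is a graph with bounded gradient in a parabolic neighborhood of size comparable to $\sqrt{|t|}$. The interior estimates \cite{EH} give the derivative bounds, since $\partial_\tau+\frac12y\cdot D$ is the time derivative at a fixed unrescaled point. Thus $\cE[W]$ has bounded derivatives. By \eqref{Weq} it equals $-\theta\cH[W]=O(T^2e^\tau)$, and interpolation finishes the proof.
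\end{proof}

\section{The formal solution and its optimal truncation}\label{sec3}

\subsection{Gevrey estimate}
For a homogeneous polynomial $P$ of degree $d$ on $\R^r$, let $[P]$ be the Euclidean norm of its symmetric coefficient tensor. This is the Bombieri norm \cite{BBEM}. It satisfies
\begin{equation}\label{bombieri}
\begin{gathered}
|P(y)|\le[P]|y|^d,\qquad[PP']\le[P][P'],\qquad[\partial_iP]\le d[P],\\
[\Delta P]\le d(d+r)[P],\qquad\big[|y|^{2l}\big]\le C(1+l)^r.
\end{gathered}
\end{equation}
The first line is immediate. For the second, use the inner product with squared norm $d!\,[P]^2$, in which $\Delta$ is adjoint to multiplication by $|y|^2$. Decomposing into spherical harmonics shows that $|y|^2\Delta$ has eigenvalues at most $d(d+r-2)$ in degree $d$, with equality on $|y|^d$ for even $d$. Both bounds follow.

\begin{proposition}[formal solution]\label{formal}
For every symmetric $S$, equation \eqref{PDE} has exactly one formal solution $\sum_J\eps^JP_J$ with \eqref{P012} in which $P_J$ is even and of degree at most $2J$. Let $P_{J,l}$ be the part of $P_J$ of degree $2l$. Then for every $\delta>0$
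\begin{equation}\label{gevrey}
[P_{J,l}]\le C_\delta\,(2+\delta)^J\,4^{-l}\,\frac{J!}{l!}.
\end{equation}
\end{proposition}

\begin{proof}
For a series $f=\sum\eps^Jf_{J,l}$, with $f_{J,l}$ homogeneous of degree $2l\le2J$, we call $J$ the order and put $f_{[l]}=\sum_J\eps^Jf_{J,l}$.

\textbf{Step 1: the recursion.} Put $U_0=\eps P_1+\eps^2P_2$, so that $\cL U_0=r\eps^2$. We seek the solution as $1+U_0+f$, where $f$ is even and of order at least $3$. Let
\[
\Phi(f)=-(1+c\eps)\eps^2\partial_\eps U_0+r\eps^2-\cN[1+U_0+f]-2\eps f_{[1]}.
\]
Then \eqref{PDE} is the system
\begin{align}
(l-1)f_{[l]}+(1+c\eps)\eps^2\partial_\eps f_{[l]}&=\Delta f_{[l+1]}+\Phi(f)_{[l]}\qquad(l\ne1),\label{rec1}\\
\eps(\eps\partial_\eps-2)f_{[1]}+c\eps^3\partial_\eps f_{[1]}&=\Delta f_{[2]}+\Phi(f)_{[1]}.\label{rec2}
\end{align}
The coefficients of $\Phi(f)$ of order at most $2$ vanish. The coefficient of order $3$ is
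\[
-\tfrac14|y|^4+\tfrac12(c+r+m)|y|^2+\text{const}.
\]
So $f_{3,2}=-\frac14|y|^4$. Since $\Delta|y|^4=4(r+2)|y|^2$, equation \eqref{rec2} holds at order $3$ exactly because $c=r+4-m$.

Let $f^N$ consist of the terms of $f$ with $J\le N$, together with those with $J=N+1$ and $l\ge2$. The order $J-1$ part $f_{J-1}$ of $f$ enters the order $J$ part of $\Phi(f)$ only through $y\cdot Df_{J-1}-2f_{J-1,1}$, which has no component with $l\le1$. Hence the order $J$ part of $\Phi(f)$ depends only on $f^{J-2}$. Given $f^{N-1}$, the new terms of $f^N$ are found as follows.
\begin{itemize}
\item Equation \eqref{rec1} at order $N+1$ gives $f_{N+1,l}$ for $l\ge2$, in decreasing order of $l$.
\item For $N\ge3$, equation \eqref{rec2} at order $N+1$ gives $f_{N,1}$, whose coefficient is $N-2$.
\item Equation \eqref{rec1} with $l=0$ at order $N$ gives $f_{N,0}$.
\end{itemize}
This proves existence and uniqueness.

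\textbf{Step 2: a Banach algebra.} Fix $0<\lambda<2\gamma<\frac12$, and let $M$ be a large integer. In the rest of this proof, constants do not depend on $M$ or $N$ until $M$ is fixed. Allowing half-integers $l$, define
\[
\Omega_{J,l}=\lambda^J\gamma^{-l}\frac{\Gamma(M+1+l)}{\Gamma(M+1+J)},\qquad\|f\|=\sum\Omega_{J,l}[f_{J,l}],\qquad\|f\|_1=\sum_l(1+l)\|f_{[l]}\|.
\]
Convexity of $\log\Gamma$ gives $\Omega_{J+J',l+l'}\le\Omega_{J,l}\Omega_{J',l'}$. Hence $\|fg\|\le\|f\|\|g\|$. We have
\[
\frac{\Omega_{J+1,l}}{\Omega_{J,l}}=\frac\lambda{M+1+J},\qquad\frac{\Omega_{J,l-1}}{\Omega_{J,l}}=\frac\gamma{M+l},\qquad\frac{\Omega_{J,l-1/2}}{\Omega_{J,l}}\le\frac C{\sqrt{M+l}}.
\]
With \eqref{bombieri} this yields
\begin{equation}\label{ops}
\begin{gathered}
\|\eps f\|\le M^{-1}\|f\|,\qquad\|\eps^2\partial_\eps f\|\le\lambda\|f\|,\qquad\|\Delta f_{[l]}\|\le\gamma\frac{2l(2l+r)}{M+l}\|f_{[l]}\|,\\
\|Df\|\le CM^{-1/2}\|f\|_1,\qquad\|D^2f\|\le C\|f\|_1.
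\end{gathered}
\end{equation}
Moreover, $\|(\eps|y|^2/2)^l\|\le C(1+l)^r(\lambda/2\gamma)^l$. So $1-\eps|y|^2/2$ has an inverse of norm at most $C$. The other terms of $U_0$ have norm $O(M^{-1})$.

Let $f$ be even, put $a=\|f-f_{[1]}\|_1$ and $b=\|f_{[1]}\|$, and assume $a,b\le M^{-1/2}$. We claim that for large $M$
\begin{equation}\label{Phi}
\|\Phi(f)\|\le CM^{-1},\qquad\|\Phi(f)_{[1]}\|\le CM^{-1}(a+b^2+M^{-1}).
\end{equation}
The denominator of $\cN$ is $2-\eps|y|^2+O(M^{-1/2})$, so its inverse is bounded. Each term of the numerator contains two first derivatives, so the numerator is $O(M^{-1})$. This gives the first bound.

For the second, put $U=U_0+f$ and write $U_{[1]}=y^\top Ay$ with $A=-\frac\eps2I+B$. Since $U$ is even,
\begin{gather*}
\cN[1+U]_{[1]}=\frac{2y^\top A^2y+4m\,y^\top A^3y}{1+U_{[0]}},\\
2y^\top A^2y=\tfrac12\eps^2|y|^2-2\eps f_{[1]}-\eps^3y^\top Sy+2y^\top B^2y.
\end{gather*}
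In $\Phi(f)_{[1]}$ the terms $\frac12\eps^2|y|^2$ and $2\eps f_{[1]}$ cancel, and terms of the form $\eps^3y_iy_j$ have norm $O(M^{-2})$. Because $\Omega_{J,0}\le\Omega_{J,1}/M$, the entries of $A$ have norm $O(M^{-1})$, and those of $B$ have norm $O(M^{-1}(b+M^{-1}))$. Finally, $\|U_{[0]}\|\le a+CM^{-1}$. This proves \eqref{Phi}.

\textbf{Step 3: induction.} Let $a_N,b_N$ be the quantities $a,b$ for $f^N$. Suppose $a_{N-1},b_{N-1}\le M^{-1/2}$. We take norms in the equations that determine $f^N$. In these equations $\Phi(f)$ may be replaced by $\Phi(f^{N-1})$.

Choose $\kappa\in(4\gamma,1)$. For large $M$ the operator $(1+c\eps)\eps^2\partial_\eps$ has norm at most $\frac12$, and
\[
\gamma\frac{2l(2l+r)}{M+l}\le\kappa\big(|l-1|-\tfrac12\big)\qquad\text{for all integers }l\ge0,\ l\ne1.
\]
Summing \eqref{rec1} over $l\ne1$ therefore gives
\[
(1-\kappa)\sum_{l\ne1}\big(|l-1|-\tfrac12\big)\|f^N_{[l]}\|\le CM^{-1}(1+b_N).
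\]
That is, $a_N\le C_1M^{-1}(1+b_N)$.

In \eqref{rec2} we use that $(J-2)\Omega_{J+1,1}\ge\frac\lambda{M+4}\Omega_{J,1}$ for $J\ge3$. The second term on the left is smaller than the first by a factor $C/M$. Also $\|\Delta f^N_{[2]}\|\le Ca_N/M$. Hence
\[
b_N\le C(a_N+a_{N-1}+b_{N-1}^2+M^{-1}).
\]
We have $f^1=0$. For large $M$ the last two inequalities give, by induction, $a_N\le2C_1/M$ and $b_N\le M^{-1/2}$ for all $N$.

Fix such an $M$. Then $\|U_0+f\|<\infty$, so
\[
[P_{J,l}]\le C\lambda^{-J}\gamma^l\frac{(M+J)!}{(M+l)!}\le C(M+J)^M\lambda^{-J}4^{-l}\frac{J!}{l!}.
\]
Taking $\lambda$ close to $\frac12$ proves \eqref{gevrey}.
\end{proof}

\subsection{Optimal truncation}
We have $\eps^JP_{J,l}(y)=\eps^{J-l}P_{J,l}(\sqrt2\xi)$. Accordingly we put
\[
W_j(\xi)=\sum_lP_{j+l,l}(\sqrt2\xi).
\]
By \eqref{gevrey} this series converges for $|\xi|<1$. Written in the variable $\xi$, the first two orders of \eqref{PDE} are
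\[
(\tfrac12\xi\cdot D_\xi-1)W_0=-1,\qquad(\tfrac12\xi\cdot D_\xi-1)W_1=-r-\frac{|\xi|^4}{1-|\xi|^2}.
\]
The quadratic parts of $W_0$ and $W_1$ are prescribed by \eqref{P012}, and \eqref{W01} follows.

Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. Define
\[
\tilde W=\sum_J\chi(T/2-J)\,\eps^JP_J(y).
\]

\begin{proposition}[optimal truncation]\label{trunc}
Let $\xi_0<1$ and $\gamma<\frac14$. On $\{|\xi|\le\xi_0\}$ the following hold.
\begin{itemize}
\item[(a)] For every $N$ we have $\tilde W=\sum_{j<N}\eps^jW_j(\xi)+O(\eps^N)$, together with all derivatives in $\xi$.
\item[(b)] The function $\tilde W-\sum_{J\le T/2}\eps^JP_J$ and its derivatives in $y$ are $O(e^{-\gamma(2T-|y|^2)})$. So are $\cE[\tilde W]$ and its derivatives in $y$ and $\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $1\le J\le T/2+1$, and let $\delta>0$ be small. By \eqref{gevrey},
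\[
|\eps^JP_{J,l}(y)|\le C(1+\delta)^J(2/T)^{J-l}\frac{J!}{l!}|\xi|^{2l}.
\]
If $J-l\ge N$, then $(2/T)^{J-l}\le C_N(J/T)^NJ^{l-J}$. Summing over $l$ and using $J!\le CJ^{J+1}e^{-J}$, we obtain
\begin{equation}\label{term}
\sum_{l\le J-N}|\eps^JP_{J,l}(y)|\le C\eps^Ne^{-J(1-|\xi|^2-2\delta)}.
\end{equation}
Derivatives cost powers of $J$, and replace $|\xi|^{2l}$ by $C(|\xi|^2+\delta)^l$. So they obey the same bound with a slightly larger $\delta$.

The right side of \eqref{term} is summable in $J$. The omitted Taylor tails of $W_0,\dots,W_{N-1}$ are exponentially small in $T$. This proves (a).

For (b) we use \eqref{term} with $N=0$. The two truncations differ by at most one term, which has $J\ge T/2$, and $(1-|\xi|^2)T/2=(2T-|y|^2)/4$. This gives the first claim.

Next, expand $(2\tilde W+m|D\tilde W|^2)\cE[\tilde W]$. It is a sum of $O(T^3)$ products. Each has at most three factors, which are terms $\eps^JP_J$ or their derivatives, and a coefficient bounded by a power of $T$. The terms of total order at most $T/2$ do not see the cutoff, so they cancel by Proposition \ref{formal}. In every other product the indices $J$ add up to at least $T/2-2$. By \eqref{term} these products sum to at most
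\[
CT^Ce^{-(1-|\xi|^2-C\delta)T/2}.
\]
The same holds after differentiation. By (a), $\tilde W$ has a positive lower bound, and (b) follows.
\end{proof}

In particular, on $\{|\xi|\le\xi_0\}$ and together with two derivatives in $y$,
\begin{equation}\label{tildelow}
\tilde W=1+\eps P_1+\eps^2P_2+O\big(\eps^3(1+|y|^4)\big).
\end{equation}

\section{Proof of the sharp spectral quantization theorem}\label{sec4}
For a matrix $S$ to be determined, we consider the difference $V=W-\tilde W$.

\subsection{Derivation of the spectral estimates}
Fix $0<\gamma<\frac14$ and $0<\mu<2\gamma$, and fix $\xi_0<1$ with $\mu<2\gamma\xi_0^2$.

\begin{lemma}[outer estimate]\label{outer}
There are $R,C<\infty$ with the following property for all $\tau_*\ll0$. Let $\phi\ge e^{\mu\tau}$ be a nondecreasing function on $(-\infty,\tau_*]$ such that $|V|\le\phi$ on $\{|y|\le R\}$. Then
\[
|V|+|DV|+|D^2V|\le C\phi\,e^{\gamma|y|^2}\qquad\text{on }\{|\xi|\le\xi_0,\ \tau\le\tau_*\}.
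\]
\end{lemma}

\begin{proof}
Choose $\gamma_1<\gamma$ and $\xi_1\in(\xi_0,1)$ with $\mu<2\gamma_1\xi_1^2$. By Corollary \ref{radius} and Proposition \ref{trunc}, on $\{|\xi|\le\xi_1\}$ we have
\[
V_\tau+\tfrac12y\cdot DV-a_{ij}V_{ij}-b_iV_i-b_0V=F,\qquad a_{ij}=\delta_{ij}-\frac{m\,\partial_iW\partial_jW}{2W+m|DW|^2}.
\]
The coefficients are bounded together with their derivatives, and $C^{-1}I\le(a_{ij})\le I$. The function $F$ and its derivatives are $O(e^{\mu\tau+\gamma_1|y|^2})$.

Applied to $e^{\gamma_1|y|^2}$, the operator on the left gives at least
\[
\big((\gamma_1-4\gamma_1^2)|y|^2-C(1+|y|)\big)e^{\gamma_1|y|^2}.
\]
For a suitable $R$ this is at least $e^{\gamma_1|y|^2}$ on $\{|y|\ge R\}$. Given $\tau_0<\tau_1\le\tau_*$, consider
\[
C\big(\phi(\tau_1)+e^{\tau_0-\tau}\big)e^{\gamma_1|y|^2}\qquad\text{on }\{|y|\ge R,\ |\xi|\le\xi_1,\ \tau_0\le\tau\le\tau_1\}.
\]
For large $C$ this is a supersolution of the equations for $\pm V$. It dominates $|V|$ on the parabolic boundary, because $V$ is bounded and $e^{\mu\tau+\gamma_1|y|^2}\ge1$ on $|\xi|=\xi_1$. The maximum principle and $\tau_0\to-\infty$ give $|V|\le C\phi e^{\gamma_1|y|^2}$.

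In unrescaled coordinates the term $\frac12y\cdot DV$ disappears. The interior Schauder estimates then bound $DV$ and $D^2V$, at the cost of a factor $e^{C|y|}$. This factor is absorbed since $\gamma_1<\gamma$.
\end{proof}

By \eqref{start} the lemma applies with $\phi=C\eps$ and arbitrarily small $\gamma$. Together with \eqref{tildelow}, this gives for every $\gamma'>0$, on $\{|\xi|\le\xi_0\}$,
\begin{equation}\label{small}
|W-1|+|DW|+|D^2W|\le C\eps e^{\gamma'|y|^2}.
\end{equation}
The same bound holds for $\tilde W$.

Choose $\xi_0'<\xi_0$ with $\mu<2\gamma\xi_0'^2$. Let $\psi(|\xi|)$ be a cutoff function supported in $\{|\xi|<\xi_0\}$ and equal to $1$ on $\{|\xi|\le\xi_0'\}$. Put $\hat V=\psi V$. Let $\Pi_+,\Pi_0,\Pi_-$ be the Gaussian projections to the Hermite polynomials of degree $\le1$, $=2$ and $\ge3$. These are the unstable, neutral and stable modes of $\cL$. We write
\[
\hat V=y^\top Ey-2\tr E+V^\perp,\qquad\Pi_0V^\perp=0,
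\]
where $E(\tau)$ is a symmetric matrix.

\begin{lemma}[spectral estimates]\label{modes}
For $\phi$ as in Lemma \ref{outer} and $\tau\le\tau_*$,
\begin{align}
\sup_{|y|\le R}|V^\perp|&\le C\int_{-\infty}^{\tau_*}e^{-|\tau-\tau'|/2}(\eps\phi)(\tau')\,d\tau'+C_*e^{\mu\tau},\label{perp}\\
|\dot E|&\le C(\eps\phi+e^{\mu\tau}).\label{Edot}
\end{align}
Here only $C_*$ depends on $\tau_*$. If $\gamma=\mu=\frac1{32}$ and $\phi=O(\eps^a)$ for some $a\ge1$, then $V^\perp=O(\eps^{a+1})$ on $\{|y|\le R\}$, and
\begin{equation}\label{ODE}
\frac d{dT}(T^2E)=O(T^{-a}+T^2\phi^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=(\partial_\tau-\cL)\hat V$. The terms containing derivatives of $\psi$ are bounded, and they are supported where $e^{\mu\tau+\gamma|y|^2}\ge1$. Hence
\begin{equation}\label{g}
g=-\psi\big(\cN[W]-\cN[\tilde W]\big)+O(e^{\mu\tau+\gamma|y|^2}).
\end{equation}
The expression $\cN$ vanishes to second order in the gradient. So Lemma \ref{outer} and \eqref{small} give $|g|\le C(\eps\phi+e^{\mu\tau})e^{\gamma_2|y|^2}$ for some $\gamma_2<\frac14$. Applying $\Pi_0$ yields \eqref{Edot}.

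The function $g$ need not lie in the Gaussian $L^2$ space, so we use Mehler's formula. With $\zeta=e^{-s/2}$ it reads
\[
e^{s\cL}h(y)=e^s\big(4\pi(1-\zeta^2)\big)^{-r/2}\int_{\R^r}e^{-\frac{|x-\zeta y|^2}{4(1-\zeta^2)}}h(x)\,dx.
\]
The Taylor terms of the kernel of order $0,1,2$ in $\zeta$ produce $e^{s\cL}(\Pi_++\Pi_0)h$. For $|y|\le R$ and $\zeta\le\frac12$, the Taylor remainder is at most $C\zeta^3e^{-|x|^2/4+C|x|}$. For $\zeta\ge\frac12$ we estimate the integral directly. We find that $|h|\le e^{\gamma_2|y|^2}$ implies
\[
\sup_{|y|\le R}|e^{s\cL}\Pi_-h|\le Ce^{-s/2}\qquad(s\ge0).
\]
Now integrate $\Pi_-\hat V$ forwards from $-\infty$, and integrate the finite dimensional part $\Pi_+\hat V$ backwards from $\tau_*$. Since $\mu<\frac12$, we obtain \eqref{perp}.

Finally, let $\gamma=\mu=\frac1{32}$. Then $g$ has Gaussian $L^2$ norm $O(\eps^{a+1})$, and the same integration shows that $V^\perp=O(\eps^{a+1})$ in this norm as well. Up to cubic terms $\cN[W]=\frac12|DW|^2$. So \eqref{g}, \eqref{small} and \eqref{tildelow} give
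\[
g=\eps\,y\cdot D\hat V+O\big((\eps^2\phi+\phi^2+e^{\mu\tau})e^{|y|^2/10}\big).
\]
Integration by parts shows that $\Pi_0(y\cdot D\hat V)=2\Pi_0\hat V+O(\|V^\perp\|_{L^2})$. Hence $\dot E=2\eps E+O(\eps^{a+2}+\phi^2)$. Since $\dot T=-1+O(\eps)$ and $E=O(\eps^a)$, this is \eqref{ODE}.
\end{proof}

\subsection{Asymptotics of the spectral ODE system}

\begin{proposition}[polynomial decay]\label{poly}
There is a symmetric matrix $S$ such that $V=O(\eps^a)$ on bounded sets for every $a$.
\end{proposition}

\begin{proof}
Take $\gamma=\mu=\frac1{32}$, and regard all functions as functions of $T$. By Lemma \ref{outer} it suffices to estimate $V$ on $\{|y|\le R\}$.

Start with $S=0$. Put
\[
\phi(T)=T^{-2}+\sup_{T'\ge T}\sup_{|y|\le R}|V(\cdot,T')|,\qquad\bar E(T)=\sup_{T'\ge T}|E(T')|.
\]
By \eqref{start}, $\phi=o(T^{-1})$. By Lemma \ref{modes} with $a=1$, $\phi\le C\bar E+CT^{-2}$. Integrating \eqref{ODE} from $T$ to $2T$ gives
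\[
\bar E(2T)\le\tfrac14\bar E(T)+CT^{-2}+CT\phi(T)^2\le\tfrac27\bar E(T)+CT^{-2}
\]
for large $T$. Since $\frac27<2^{-7/4}$, we get $\phi=O(T^{-7/4})$.

With $a=\frac74$ the right side of \eqref{ODE} is integrable. So $T^2E$ converges to a matrix $E_\infty$. Now replace $S=0$ by $S=2E_\infty$. By \eqref{tildelow} this changes $V$ by $O(\eps^2)$ on bounded sets, and changes $E$ by $-\eps^2E_\infty+O(\eps^3)$. Hence $V=O(\eps^{7/4})$ still holds, and now $T^2E\to0$.

Suppose $V=O(\eps^a)$ with $a\ge\frac74$, and take $\phi=C\eps^a$. Integrating \eqref{ODE} from infinity gives $E=O(\eps^{a+1}+\eps^{2a-1})$. Also $V^\perp=O(\eps^{a+1})$. So $a$ improves to $\min\{a+1,2a-1\}$, and we iterate.
\end{proof}

From now on $S$ is this matrix.

\begin{proposition}[exponential decay]\label{expo}
Let $0<\mu<2\gamma<\frac12$ and $\xi_0<1$. Then $|V|\le Ce^{\mu\tau+\gamma|y|^2}$ on $\{|\xi|\le\xi_0\}$.
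\end{proposition}

\begin{proof}
We may assume $\mu<2\gamma\xi_0^2$. For a function $h\ge0$ on $(-\infty,\tau_*]$ put
\[
h^\sharp(\tau)=\sup_{\tau'\le\tau_*}\min\{1,e^{\mu(\tau-\tau')}\}\,h(\tau').
\]
Let $\phi=e^{\mu\tau}+(\sup_{|y|\le R}|V|)^\sharp$. Then $\phi$ is nondecreasing and $e^{-\mu\tau}\phi$ is nonincreasing, so $\phi^\sharp=\phi$. By Proposition \ref{poly}, $\phi$ decays faster than any power of $T$. Put $I(\tau)=\int_{-\infty}^\tau\eps\phi$ and $\eps_*=\eps(\tau_*)$.

Since $\mu<\frac12$, the integral in \eqref{perp} is at most $C\eps_*\phi(\tau)$. Integrating \eqref{Edot} from $-\infty$ and adding \eqref{perp}, we get
\[
\sup_{|y|\le R}|V|\le C\eps_*\phi+CI+C_*e^{\mu\tau}.
\]
For $\tau'\ge\tau$ we have $\phi(\tau')\le e^{\mu(\tau'-\tau)}\phi(\tau)$. This gives $I^\sharp\le I+\mu^{-1}\eps_*\phi$. Applying $\sharp$ to the last display, we find
\[
\phi\le C\eps_*\phi+CI+C_*e^{\mu\tau}.
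\]
Choose $\tau_*$ so negative that the first term on the right can be absorbed. Then $\dot I\le C\eps I+C_*e^{\mu\tau}$. Since $\dot T\le-\frac12$,
\[
\frac d{d\tau}(T^{2C}I)\le C_*T^{2C}e^{\mu\tau}.
\]
As $T^{2C}I\to0$ at $-\infty$, we conclude $I=O(e^{\mu\tau})$. Hence $\phi=O(e^{\mu\tau})$, and Lemma \ref{outer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\gamma<\frac14$ and $\xi_0<1$. Choose $\gamma_1\in(\gamma,\frac14)$, and then $\mu<2\gamma_1$ with $2\gamma_1-\mu<2(\gamma_1-\gamma)(1-\xi_0^2)$. Since $T/|\tau|\to1$,
\[
e^{\mu\tau+\gamma_1|y|^2}\le Ce^{-\gamma(2T-|y|^2)}\qquad\text{on }\{|\xi|\le\xi_0\}.
\]
So Propositions \ref{expo} and \ref{trunc} give \eqref{main} for $\ell=0$ and $y'=0$.

By Lemma \ref{sections} and Corollary \ref{radius}, passing to a slice with $|y'|\le2T$ changes $W$ by $O(Te^{\tau/2})$. Undoing the translation from Theorem \ref{BL} changes it by $O(e^{\tau/2})$. Both changes are $O(e^{-2\gamma T})$. The case $\ell>0$ follows by interpolation with the derivative bounds of Corollary \ref{radius}, since $\gamma<\frac14$ and $\xi_0<1$ are arbitrary. The matrix $S$ is unique because it can be read off from $P_2$. Proposition \ref{trunc}(a) gives \eqref{intermediate}.

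For the last assertion, translate the flow by $y_0\ne0$ in the $y$-space. On bounded sets this changes $W$ by $e^{\tau/2}(\eps\,y\cdot y_0+O(\eps^2))$, so it does not change $S$. For $\gamma>\frac14$ the two flows therefore cannot both satisfy \eqref{main}.
\end{proof}

For the translators of Theorem \ref{BL}(b), the estimate with $\gamma>\frac14$ fails for every choice of center. Indeed, by \eqref{tauprime} their profile function varies in $y'$ by an amount of exact order $e^{\tau/2}$, whereas the $P_J$ do not depend on $y'$.

\section{Proof of the global asymptotics}\label{sec5}

\subsection{Evolution equation in the tip region}
By convexity and Proposition \ref{rough}, the set $\Sigma_\tau\cap\{w\le\frac34\}$ is a smooth radial graph
\[
|\xi|^2=Y^*(w,\vartheta,\tau),\qquad Y^*\to1-w\quad\text{uniformly}.
\]
We use the variables
\[
s=w/\eps,\qquad\rho=w+\eps,\qquad\sigma=\eps/\rho=1/(1+s).
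\]
Thus $\eps=\rho\sigma$ and $w=\rho(1-\sigma)$. In this section $\nabla Y$ denotes the gradient in $\vartheta$.

Let $\cF[Y]$ be the right side of \eqref{levelset} for $G=|\xi|^2-Y(w,\vartheta,\tau)$, evaluated on $\{G=0\}$. Put $Z=Y+|\nabla Y|^2/4Y$. Then $|DG|^2=2\eps Z$, and the denominator in \eqref{levelset} is $2\rho(m\sigma Z+(1-\sigma)Y_w^2)$. Every derivative in $y$ contributes a factor $\sqrt{\eps/2}$. Hence
\begin{equation}\label{F}
\cF[Y]=-Y_\tau+Y+(1-w)Y_w+\frac{\sigma Z\,(Y_w+2wY_{ww})}{m\sigma Z+(1-\sigma)Y_w^2}+\eps\,\mathcal O.
\end{equation}
Here $\mathcal O$ is a smooth function of $\vartheta,\eps,\sigma,Y,\nabla Y,\nabla^2Y,Y_w,\nabla Y_w$, defined for $Y>0$, $Y_w<0$ and $0\le\sigma\le1$.

The function $p=1-\beta'$ solves the bowl equation
\begin{equation}\label{bowl}
p+2sp'=(1-p)(m+sp^2).
\end{equation}
We put
\begin{equation}\label{K}
\alpha=\frac{(1-p)sp^2}{m+sp^2},\qquad\cK q=q+\frac{q+2s\partial_sq-2sp(1-p)q}{m+sp^2},
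\end{equation}
where $s\partial_s=w\partial_w$. By Lemma \ref{A1}, the functions $1-p$, $\alpha$ and $\beta+\log\sigma$ lie in $\sigma C^\infty([0,1])$, and $\max\alpha<\frac12$. By \eqref{bowl}, $\cK p=1-2\alpha$.

Let $\cR$ be the ring of functions on $\{0\le w\le\frac34\}$, defined for small $\eps>0$, that are smooth functions of
\[
(\vartheta,\rho,\sigma,\eps\log\eps,\eps\log\rho),\qquad\rho\in[0,\tfrac78],\quad\sigma\in[0,1].
\]
Let $\cI$ be the ideal generated by $\eps$, $\eps\log\eps$ and $\eps\log\rho$. We need the following elementary facts.
\begin{itemize}
\item Elements of $\cI^j$ are $O((\eps\log T)^j)$.
\item The operators $\nabla$, $\rho\partial_w$ and $\eps\partial_\eps$ preserve $\cR$ and each $\cI^j$. So $\partial_\tau$ maps $\cI^j$ to $\cI^{j+1}$.
\item By Taylor's theorem, every element of $\cI^j$ is congruent modulo $\cI^{j+1}$ to a sum
\begin{equation}\label{normal}
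\eps^j\sum_{a+b\le j}f_{ab}(\vartheta,\rho,\sigma)\log^a\eps\,\log^b\rho
\end{equation}
with smooth $f_{ab}$.
\end{itemize}
Let $\cJ^j=\{h\in\cI^j:h_w\in\cI^j\}$. Our first approximation is
\[
Y_0=1-w+\eps\big(\beta(s)-\log T\big).
\]
Since $\beta(s)-\log T=\log\rho+(\beta+\log\sigma)$, we have $Y_0\in1-w+\cI$. Also $\partial_wY_0=-p$.

\begin{lemma}[linearization]\label{lin}
We have $\cF[Y_0]\in\cI$. If $Y\in Y_0+\cJ^1$ and $h\in\cJ^j$ with $j\ge1$, then
\[
\cF[Y+h]-\cF[Y]\equiv\cP h:=(1-\alpha)h+(1-w)\cK h_w\pmod{\cI^{j+1}}.
\]
\end{lemma}

\begin{proof}
For such $Y$, all arguments in \eqref{F} lie in $\cR$. Modulo $\cI$ we have
\[
(Y,Z,Y_w,wY_{ww},\nabla Y)\equiv(1-w,1-w,-p,-sp',0).
\]
The fraction in \eqref{F} is $\sigma$ times a smooth function of its arguments, and $\sigma w\in\eps\cR$. So modulo $\cI$ we may evaluate the fraction and its derivatives at $Z=1$. There it equals $(Y_w+2wY_{ww})/(m+sY_w^2)$. By \eqref{bowl},
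\[
\cF[Y_0]\equiv(1-w)(1-p)-(1-p)\equiv0.
\]
At this point the derivative of the fraction in $Z$ is $-\alpha$, and its linearization in $Y_w$ is $\cK-1$. Since $w(\cK-1)h_w\in\cI^{j+1}$, Taylor's theorem gives the second claim.
\end{proof}

\subsection{Approximate solutions}
By \eqref{intermediate} and the implicit function theorem, $Y^*(\frac34,\vartheta,\tau)$ has an asymptotic power series in $\eps$. Its coefficients are smooth in $\vartheta$ and depend only on $m,r,S$. Let $\eta(\vartheta,\eps)$ be a smooth function with this Taylor series.

\begin{proposition}[approximate solutions]\label{approx}
There are $Y_j=Y_{j-1}+h_j'+h_j''$ for $j\ge1$, with $h_j',h_j''\in\cJ^j$, such that $\cF[Y_j]\in\cI^{j+1}$ and $Y_j-\eta$ agrees on $\{w=\frac34\}$ with an element of $\cI^{j+1}$. The function $h_j'$ has the form \eqref{normal} with coefficients independent of $\sigma$. The function $h_j''$ has the form \eqref{normal} with $j+1$ in place of $j$.
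\end{proposition}

\begin{proof}
The two conditions hold for $Y_0$. Suppose they hold for $Y_{j-1}$.

\textbf{Step 1: the scale $w\sim1$.} Modulo $\cI^{j+1}$, write $\cF[Y_{j-1}]$ as in \eqref{normal}. On $\{w=\frac34\}$ the functions $\rho,\sigma,\log\rho$ are smooth in $\eps$. So there we can write
\[
Y_{j-1}-\eta\equiv\eps^j\sum_{a\le j}g_a(\vartheta)\log^a\eps.
\]
For each $a\le j$, solve
\[
F_a+(1-\rho)\partial_\rho F_a=-\sum_{b\le j-a}f_{ab}(\vartheta,\rho,0)\log^b\rho,\qquad F_a(\vartheta,\tfrac34)=-g_a(\vartheta).
\]
The left side is $(1-\rho)^2\partial_\rho\big(F_a/(1-\rho)\big)$, and
\begin{equation}\label{logint}
\int_0^\rho f(\rho')\log^b\rho'\,d\rho'=\rho\int_0^1f(t\rho)(\log\rho+\log t)^b\,dt.
\end{equation}
Hence $F_a$ is a polynomial in $\log\rho$ of degree at most $j-a$, with coefficients smooth in $(\vartheta,\rho)$. By the equation, so is $\partial_\rho F_a$. Thus
\[
h_j'=\eps^j\sum_aF_a(\vartheta,\rho)\log^a\eps\in\cJ^j.
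\]
The boundary condition for $Y_{j-1}+h_j'$ now holds modulo $\cI^{j+1}$. The coefficients of $\alpha$ and $\cK-1$ are divisible by $\sigma$. So Lemma \ref{lin} gives $\cF[Y_{j-1}+h_j']\in\sigma\cI^j+\cI^{j+1}$.

\textbf{Step 2: the scale $w\sim\eps$.} Since $\sigma\rho=\eps$, we may put $\rho=0$ in the smooth coefficients of this error. Substituting $\log\rho=\log\eps-\log\sigma$, we get
\[
\cF[Y_{j-1}+h_j']\equiv\eps^j\sum_{a\le j}e_a(\vartheta,\sigma)\log^a\eps\pmod{\cI^{j+1}}.
\]
Here $e_a/\sigma$ is a polynomial in $\log\sigma$ of degree at most $j-a$ with smooth coefficients. By Lemma \ref{A2} there is $q_a$ of the same form with $\cK q_a=-e_a$. Put
\[
h_j''=\eps^{j+1}\sum_a\log^a\eps\int_0^sq_a\,ds'.
\]
By Lemma \ref{A2}, $h_j''$ has the stated form. In particular it lies in $\cI^{j+1}$, so it preserves the boundary condition. Moreover, $\partial_wh_j''=\eps^j\sum_aq_a\log^a\eps\in\cI^j$. Since $w\sigma\in\eps\cR$,
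\[
\cP h_j''\equiv-\eps^j\sum_ae_a\log^a\eps\pmod{\cI^{j+1}}.
\]
Lemma \ref{lin} now gives $\cF[Y_j]\in\cI^{j+1}$.
\end{proof}

\subsection{Barrier argument and conclusion}

\begin{proposition}[tip barriers]\label{tip}
For every $N$ we have $Y^*-Y_N=O((\eps\log T)^{N+1})$, uniformly on $\{0\le w\le\frac34\}$.
\end{proposition}

\begin{proof}
Let $\Psi=Y_0^K$. It is bounded between positive constants, and $\Psi_w$ and $w\Psi_{ww}$ are bounded. Using $\partial_wY_0=-p$, $\cK p=1-2\alpha$ and $w\sigma\le\eps$, we compute
\[
\cP\Psi=\big(1-\alpha-K(1-2\alpha)+o(1)\big)\Psi.
\]
Since $\max\alpha<\frac12$, we can fix $K$ such that $\cP\Psi\le-3\Psi$ for $\tau\ll0$. For a small function $\kappa(\tau)>0$, the Taylor expansion in the proof of Lemma \ref{lin} gives
\[
\cF[Y_N\pm\kappa\Psi]=\cF[Y_N]\mp\dot\kappa\Psi\pm\kappa\cP\Psi+O(\kappa^2+\kappa\eps\log T).
\]
Take $\kappa=\delta e^{\tau_0-\tau}+\eps^N$ for $\tau\ge\tau_0$, where $N\ge1$. Then $-\dot\kappa\le\kappa$, and $\cF[Y_N]=o(\eps^N)$. So there are $\delta>0$ and $\tau_*$, independent of $\tau_0$, such that on $[\tau_0,\tau_*]$
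\begin{equation}\label{barriers}
\cF[Y_N+\kappa\Psi]\le-\kappa\Psi,\qquad\cF[Y_N-\kappa\Psi]\ge\kappa\Psi.
\end{equation}

We claim that $|Y^*-Y_N|<\kappa\Psi$ on $[\tau_0,\tau_*]$ if $\tau_0\ll\tau_*$. At $\tau=\tau_0$ this follows from Proposition \ref{rough}. On $\{w=\frac34\}$ it holds, after decreasing $\tau_*$, because $Y^*-Y_N=o(\eps^N)$ there.

Otherwise there is a first point of contact with $w<\frac34$. Both hypersurfaces are smooth there, also if $z=0$. We compare their velocities and mean curvatures, using \eqref{speed} and \eqref{levelset}. Contact with the outer barrier gives $\cF[Y_N+\kappa\Psi]\ge0$. Contact with the inner barrier gives $\cF[Y_N-\kappa\Psi]\le\theta|\nabla G|H$, where $|\nabla G|H$ refers to the barrier and is bounded by \eqref{levelset} and \eqref{F}. Since $\theta=o(\eps^N)$, both cases contradict \eqref{barriers}.

Letting $\tau_0\to-\infty$, we get $Y^*-Y_N=O(\eps^N)$ for every $N$. Apply this with $N+1$ and use $Y_{N+1}-Y_N\in\cI^{N+1}$.
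\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Collecting powers of $\eps$ in $Y_N$ gives \eqref{allorders}. For $N=1$ we have
\[
Y^*=Y_0+\eps\big(F_0(\vartheta,\rho)+F_1(\vartheta,\rho)\log\eps\big)+O(\eps^2\log^2T).
\]
To identify $F_0$ and $F_1$, fix $w\in(0,\frac34]$. Then $Y_0=1-w+\eps\log w+O(\eps^2)$. On the other hand, \eqref{intermediate} and \eqref{W01} give
\[
Y^*=1-w+\eps\big(r+(1-w)(\log w+\vartheta^\top S\vartheta)\big)+O(\eps^2).
\]
Hence $F_1=0$ and $F_0=r-\rho\log\rho+(1-\rho)\vartheta^\top S\vartheta$ for $\rho\le\frac34$. By smoothness, this holds up to $O(\eps)$ for $\rho\le\frac34+\eps$.

Since $\beta(s)-\log T=\log\rho+O(\sigma)$, we have $\rho\log\rho=w(\beta(s)-\log T)+O(\eps\log T)$. Therefore, uniformly for $w\le\frac34$,
\[
Y^*=1-w+\eps\big(r+(1-w)(\beta(s)-\log T+\vartheta^\top S\vartheta)\big)+O(\eps^2\log^2T).
\]
Replacing $1-w$ in the bracket by $|\xi|^2=1-w+O(\eps\log T)$ gives \eqref{global} in this region. For $w\ge\frac12$ we have $\beta(s)-\log T=\log(1-|\xi|^2)+O(\eps)$, and \eqref{global} follows from \eqref{intermediate} and \eqref{W01}.
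\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
At $w=0$, formula \eqref{global} gives
\[
\tfrac12|y|^2=T-\log T+r+\beta(0)+\vartheta^\top S\vartheta+O(\eps\log^2T).
\]
With $|y|^2=d^2/|t|$, $|\tau|=\log|t|$ and \eqref{clock}, this is \eqref{axes}.

An ancient oval is compact, so it has $r=k$ by Theorem \ref{BL}. By \eqref{axes}, the functions $d^2$ of two ovals differ by $o(|t|)$ if and only if the ovals have the same $S$. Space-time translations change the profile function by $O(e^{\tau/2})$, so they preserve $S$. Conversely, suppose two ovals have the same $S$. By Theorem \ref{thmA} their profile functions agree to all polynomial orders. The invariant $\mathsf Q$ is determined by the asymptotics modulo $O(|\tau|^{-3})$ by \cite[Thm 1.4]{BL1}. It determines an oval up to space-time translation by \cite[Thms 1.3 and 1.4]{BL2}.
\end{proof}

\appendix
\section{Two lemmas on the bowl soliton}
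The graph of $2^{-1/2}\int_0^{|z|^2/2m}p$ translates with speed $1/\sqrt2$ exactly when $p$ solves \eqref{bowl}. The bowl \cite{AW} is the solution that is smooth at $s=0$. Its expansion at infinity is known, see \cite{CSS}. We include the short argument because we use it twice.

\begin{lemma}\label{A1}
We have $\frac m{m+1}\le p<1$. The function $p$ is smooth in $\sigma\in[0,1]$, with $p=1-\sigma+O(\sigma^2)$. Consequently, $\beta$ is well defined, the functions $\alpha$ and $\beta+\log\sigma$ lie in $\sigma C^\infty([0,1])$, and $\max\alpha<\frac12$.
\end{lemma}

\begin{proof}
By \eqref{bowl}, $p(0)=\frac m{m+1}$ and $p'(0)>0$. For $s>0$ we have $p'>0$ where $p=\frac m{m+1}$, and $p'<0$ where $p=1$. This gives the bounds on $p$. The function $q=1-p$ solves $2sq'+(m+1+sp^2)q=1$, so $q=O(1/s)$.

In the variable $\sigma$, equation \eqref{bowl} has a formal power series solution $1-\sigma+\cdots$. By Borel's lemma there is a smooth $\tilde p(\sigma)$ that solves \eqref{bowl} up to $O(s^{-N})$ for all $N$. The difference $e=p-\tilde p$ satisfies
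\begin{equation}\label{tail}
2e'+(1+O(1/s))e=O(s^{-N})\qquad\text{for all }N.
\end{equation}
So $e$ decays faster than any power of $s$. Differentiating the equation shows the same for its derivatives. Hence $p$ is smooth in $\sigma$.

Integrating $\beta'=1-p$ with $ds=-\sigma^{-2}d\sigma$ gives the claim on $\beta$. Finally, $\alpha<1-p\le\frac12$ for finite $s$, and $\alpha$ vanishes at $\sigma=0$.
\end{proof}

\begin{lemma}\label{A2}
Let $g=\sigma\sum_{b\le B}g_b(\vartheta,\sigma)\log^b\sigma$, with $g_b$ smooth on $S^{r-1}\times[0,1]$. Then $\cK q=g$ has a solution $q$ of the same form. Moreover, $\int_0^sq\,ds'$ is a polynomial in $\log\sigma$ of degree at most $B+1$ with smooth coefficients.
\end{lemma}

\begin{proof}
Let first $B=0$. The equation is
\[
2s\partial_sq+\big(m+1+sp^2-2sp(1-p)\big)q=(m+sp^2)g.
\]
The coefficient of $q$ equals $m+1>0$ at $s=0$. So variation of constants from $s=0$ gives a solution that is smooth in $(\vartheta,s)$. At infinity this coefficient is $s+O(1)$, and there is a formal solution in positive powers of $\sigma$. The difference from a smooth function with this Taylor series satisfies \eqref{tail}, and so do its derivatives in $\vartheta$. Hence $q\in\sigma C^\infty$.

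The general case follows by induction on $B$, because
\[
\cK(q\log^B\sigma)=(\cK q)\log^B\sigma-\frac{2Bs\sigma}{m+sp^2}\,q\log^{B-1}\sigma
\]
and $s\sigma/(m+sp^2)$ is smooth in $\sigma$. For the last claim use $ds=-\sigma^{-2}d\sigma$. Integrate the terms $q_b(\vartheta,0)\,\sigma^{-1}\log^b\sigma$ explicitly, where $q_b$ are the coefficients of $q$, and apply \eqref{logint} to the rest.
\end{proof}

\end{document}
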